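\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf Sharp Existence Criterion and Spectral Gap for a Cell Population Structured by Age and Molecular Content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the cell division equation structured by age and molecular content, for which M.~Doumic gave sufficient conditions for the existence of eigenelements and proved convergence without a rate. We show that, when the division rate vanishes at zero content, the eigenvalue problem has a solution if and only if the population can grow exponentially. The division rate need only be measurable and the repartition between daughters may be singular. For general division rates, we give a necessary and sufficient condition for a spectral gap in total variation. No irreducibility is assumed, and aperiodicity is deduced from the boundedness of the content. We then give an explicit criterion with an optimal constant, prove uniqueness for growth rates that change sign, and show by examples that our structural assumptions cannot be dropped. As an application, we find the exact polynomial growth law of a non-linear model with quiescence.
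\end{abstract}

{\bf AMS subject classification:} 35B40 - 35P05 - 47B65 - 60K15 - 92D25

\medskip

{\bf Keywords:} cell division, eigenproblem, spectral gap, Markov renewal equation, equal mitosis, quiescence.

\section{Introduction}

\subsection{Presentation of the Model and Link with Earlier Work}

Let $n(t,a,x)$ be the density of cells of age $a\geq0$ which contain an amount $x\in I=(0,x_M)$ of some molecule, a cyclin for instance. The content varies at speed $\Gamma$, the cells divide at rate $B$, and $b(a,\cdot,y)$ describes the daughters of a mother of content $y$:
\begin{equation}\label{eq:evol}
\left\{\begin{array}{l}
\p_t n+\p_a n+\p_x[\Gamma(a,x)n]+B(a,x)n=0,\\[2mm]
n(t,0,x)=2\iint b(a,x,y)\,n(t,a,y)\,dy\,da,\qquad B(a,y)=\int b(a,x,y)\,dx.
\end{array}\right.
\end{equation}
This model comes from \cite{BCP} and was analysed by Doumic \cite{D}. The main results of that paper (Theorems 2.1--2.3) provide eigenelements when $B$ and $b$ are differentiable in $x$, $b$ is bounded, $B(a,0)=0$, and
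\begin{equation}\label{as:D}
\int_0^\infty\!\!\int_I e^{-\int_0^aB(s,X(s,y))ds}\,dy\,da<\infty,
\end{equation}
where $X(a,y)$ is the content at age $a$ of a cell born with content $y$. Uniqueness is obtained under positivity assumptions. Equal mitosis and division rates with compact support in age are treated separately, under other sufficient conditions. Convergence is proved in $L^1$ weighted by the adjoint eigenfunction, without a rate.

Much is now known when the age variable is absent. Eigenelements are constructed in \cite{DG} when $B/\Gamma$ is integrable at $0$, and in \cite{CCF} for bounded sizes. Spectral gaps are proved in \cite{BCGM,CGY,VW}. Bertoin \cite{Be} gives a necessary and sufficient condition for Malthusian behaviour, in terms of the return time of a one-dimensional process to its starting point. General theories of positive semigroups are developed in \cite{BCGM,FGM}.

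With two variables, the use of a renewal equation and of its Laplace transform goes back to Heijmans \cite{H}; see \cite{FDG} for regularising renewal kernels and \cite{KHR} for a semigroup approach. For the adder model, the eigenproblem is solved in \cite{GM}, and Madrid \cite{M} proves exponential ergodicity for a generalisation of it by drift and minorisation arguments. Pich\'or and Rudnicki \cite{PR} prove convergence, without a rate, for equal mitosis. They take a positive growth rate independent of age, with $\Gamma(2x)\neq2\Gamma(x)$ for some $x$, and sizes and cycle lengths bounded away from $0$ and $\infty$.

Our aim is to replace the sufficient conditions known for (\ref{eq:evol}) by conditions which are also necessary. Theorem \ref{th:exist} does so for existence and Theorem \ref{th:gap} for the spectral gap. Bounded repartitions, equal mitosis and compactly supported division rates are treated together. Theorem \ref{th:uniq} gives uniqueness and exponential convergence. In part \ref{part:opt} we make the criterion explicit and test the assumptions, and part \ref{part:two} deals with the non-linear model.

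\subsection{The Eigenvalue Problem}

For the growth rate, we assume
\begin{equation}\label{as:G}
\Gamma,\ \p_x\Gamma\in C(\R_+\times[0,x_M]),\qquad \Gamma(a,0)=0,\qquad \Gamma(a,x_M)\leq0 .
\end{equation}
Characteristics starting in $I$ then remain in $I$, and $X$ is $C^1$ with $\p_yX>0$. Moreover $X(a,y)\leq e^{L_Aa}y$ for $a\leq A$, with a constant $L_A$.

Division is described through the fraction $\theta$ of the content that a daughter inherits. Let $\wp$ be an \emph{arbitrary} probability measure on $(0,1)$ and $\beta\geq0$ a Borel function, and set
$$b(a,dx,y)=\int\beta(a,y,\theta)\,\delta_{\theta y}(dx)\,\wp(d\theta),\qquad B(a,y)=\int\beta(a,y,\theta)\,\wp(d\theta).$$
We do not need the division to be symmetric. We assume
\begin{equation}\label{as:b}
\begin{array}{l}
\displaystyle\lim_{M\to\infty}\ \sup_{a\leq A,\ y\in I}\int(\beta(a,y,\theta)-M)_+\,\wp(d\theta)=0\quad\text{for all }A>0,\\[4mm]
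\displaystyle B_*(a):=\lim_{x\to0}B(a,x)\quad\text{exists for a.e. }a .
\end{array}
\end{equation}
In particular $B$ is bounded on each $[0,A]\times I$. Finally, the content at birth has to be randomised, either by the repartition or by the age at division. We thus assume that \emph{either $\wp$ is the Lebesgue measure, or}
\begin{equation}\label{as:T}
\text{for every }y\in I,\qquad \Gamma(a,X(a,y))\neq0\quad\text{for a.e. }a.
\end{equation}
Unless otherwise stated, (\ref{as:G}), (\ref{as:b}) and this alternative are in force throughout.

A kernel $T$ acts on bounded Borel functions by $f\mapsto Tf$ and on finite measures by $\mu\mapsto\mu T$. These spaces carry the supremum norm and the total variation norm. We write $r(T)$ for the spectral radius on functions, and $|E|$ for the Lebesgue measure of $E$.

For $z=(a,x)$, let $z_t=(a+t,x_t)$ be the characteristic starting from $z$, and put
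$$S(z,t)=e^{-\int_0^tB(z_s)ds},\quad \cS f(z,t)=S(z,t)f(z_t)\1_{t\geq0},\quad Q(z,dt,dy)=2S(z,t)\,b(a+t,dy,x_t)\,dt .$$
The measure $Q(z,\cdot)$ on $\R_+\times I$ gives the birth times and contents of the daughters of $z$. Its mass is at most $2$. A newborn state $(0,y)$ is simply written $y$. The symbol $*$ means composition in the content variable and convolution in time.

Iterating Duhamel's formula along the characteristics shows that the solution of (\ref{eq:evol}) with datum a finite measure $n^0$ is $n(t)=n^0M_t$, where the semigroup $M_t$ is given by
\begin{equation}\label{eq:M}
M_tf(z)=\sum_{k\geq0}(Q^{*k}*\cS f)(z,t).
\end{equation}
The series converges by (\ref{eq:bound}) below. The eigenvalue problem and its adjoint read
\begin{align}
&NM_t=e^{\lb t}N\quad(t\geq0),\qquad N\in L^1(\R_+\times I),\quad N\geq0,\quad\textstyle\iint N=1,\label{eq:N}\\
&M_t\phi=e^{\lb t}\phi\quad(t\geq0),\qquad \phi\text{ bounded},\quad\phi\geq0,\quad\phi\neq0.\label{eq:phi}
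\end{align}
These are the stationary problems of \cite{D}, integrated along the characteristics.

Two growth rates will be compared. The first is that of the whole population,
$$\lb_0=\lim_{t\to\infty}\frac1t\log\|M_t1\|,$$
where the limit exists by submultiplicativity. The second is that of the McKendrick equation for cells of zero content:
$$\lb_*=\min\{\lb\geq0:\rho_*(\lb)\leq1\},\qquad \rho_*(\lb)=\int_0^\infty e^{-\lb a}q_*(a)\,da,\qquad q_*(a)=2B_*(a)e^{-\int_0^aB_*}.$$
We have $\rho_*(\lb)<1$ for $\lb>\lb_*$. Also $\lb_*=0$ if and only if $\int_0^\infty B_*\leq\log2$, which holds in particular when $B_*=0$.

\subsection{Reformulation Along the Characteristics}

As in \cite{D}, we work with the generation kernel on $I$,
$$K_\lb(y,dx)=\int_0^\infty e^{-\lb t}Q(y,dt,dx),\qquad\lb\geq0 .$$
Since $B$ is bounded for $a\leq1$, we have $\|K_\lb\|<2$ for $\lb>0$, and $\|K_\lb\|\to0$ as $\lb\to\infty$. From $S(z,t)=1-\frac12Q(z,[0,t]\times I)$ we get
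\begin{equation}\label{eq:bound}
M_t1(z)=1+\frac12\sum_{k\geq1}Q^{*k}(z,[0,t]\times I)\leq1+e^{\lb t}\sum_{k\geq0}\|K_\lb^k\| .
\end{equation}
The next two lemmas use only (\ref{as:G}) and (\ref{as:b}). The first is a version for measures of \cite[Lemma 1.1]{D}.

\begin{lemma}\label{lem:char}
Any solution of (\ref{eq:N}) has $0<\lb\leq\lb_0$. For $\lb>0$, the solutions of (\ref{eq:N}) and (\ref{eq:phi}) are, up to normalisation, exactly those given by
\begin{equation}\label{eq:char}
\langle N,f\rangle=\int_I\mu(dy)\int_0^\infty e^{-\lb a}\cS f(y,a)\,da,\qquad\phi(z)=\iint e^{-\lb t}h(y)\,Q(z,dt,dy),
\end{equation}
where $\mu=\mu K_\lb$ is a finite absolutely continuous measure, $h=K_\lb h$ is bounded, and both are nonnegative and nonzero.
\end{lemma}

\begin{proof}
For $n^0\geq0$, the birth measure $\nu=\sum_{k\geq1}n^0Q^{*k}$ is the only solution of $\nu=n^0Q+\nu*Q$ which is finite on bounded time intervals. By (\ref{eq:M}),
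$$\langle n(t),f\rangle=\langle n^0,\cS f(\cdot,t)\rangle+(\nu*\cS f)(t),\qquad \nu(dt,dx)=2\Big(\iint b(a,dx,y)\,n(t,da,dy)\Big)dt .$$
If $n(t)=e^{\lb t}N$, then $\nu=e^{\lb t}dt\,\mu(dx)$ with $\mu=2\iint b\,N$. Test functions supported in $\{a<t\}$ give the first formula of (\ref{eq:char}). Hence $\mu$ is nonzero and $\mu=\mu K_\lb$. Since $(a,y)\mapsto(a,X(a,y))$ is a diffeomorphism onto its image, $N$ is absolutely continuous if and only if $\mu$ is. By (\ref{eq:bound}), $\lb=\mu(I)/2>0$, and $\lb\leq\lb_0$ is clear.

Conversely, if $\mu=\mu K_\lb$ and $N$ is given by (\ref{eq:char}), then $e^{\lb t}dt\,\mu(dx)$ solves $\nu=NQ+\nu*Q$. The formula for $n(t)$ then yields $NM_t=e^{\lb t}N$.

A bounded $\phi$ satisfies $M_t\phi=e^{\lb t}\phi$ if and only if $e^{\lb t}\phi$ satisfies Duhamel's formula, that is,
$$\phi(z)=e^{-\lb t}\cS\phi(z,t)+\iint_{s\leq t}e^{-\lb s}\phi(0,y)\,Q(z,ds,dy).$$
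Letting $t\to\infty$ gives (\ref{eq:char}) with $h=\phi(0,\cdot)$. Splitting the integral in (\ref{eq:char}) at time $t$ gives the converse.
\end{proof}

\begin{lemma}\label{lem:r}
Let $R_0=\lim_{\lb\downarrow0}r(K_\lb)$. Then $\lb_0>0$ if and only if $R_0>1$. In that case $r(K_\lb)-1$ has the sign of $\lb_0-\lb$ for all $\lb>0$, and in particular $r(K_{\lb_0})=1$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\lb\mapsto\|K_\lb^k\|^{1/k}$ is log-convex. So $r(K_\lb)$ is convex and nonincreasing, and it tends to $0$. It is therefore continuous on $(0,\infty)$ and strictly decreasing where it is positive. If $r(K_\lb)<1$, the inequality in (\ref{eq:bound}) gives $\lb_0\leq\lb$. If $\lb>\lb_0$, the Laplace transform of the equality in (\ref{eq:bound}) shows that $\sum_kK_\lb^k1$ is bounded, so $r(K_\lb)\leq1$. The lemma follows from these facts.
\end{proof}

\subsection{Some Examples}\label{sec:ex}

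A bounded density $b$, supported in $x\leq y$, corresponds to $\wp(d\theta)=d\theta$ and $\beta=y\,b(a,\theta y,y)$. The coefficients of \cite[Theorems 2.1--2.3]{D} therefore satisfy our assumptions. A \emph{self-similar} repartition corresponds to $\beta=B$. This includes equal mitosis ($\wp=\delta_{1/2}$), unequal mitosis, and singular continuous laws.

\medskip\noindent{\bf Case 1:} $x_M=1$ and $\Gamma=x^\alpha(1-x)$, with $\alpha\geq1$. Here (\ref{as:T}) is obvious.

\medskip\noindent{\bf Case 2:} the cyclin kinetics of \cite{BCP,D}, with positive constants such that $c_2<c_1(r_1-r_2)$:
$$\Gamma(a,x)=c_1\frac{x}{1+x}(r_1-r_2e^{-c_4a})-c_2x,\qquad x_M=\frac{c_1r_1}{c_2}-1 .$$
This rate changes sign. At a zero of $a\mapsto\Gamma(a,X(a,y))$, the derivative is $\p_a\Gamma>0$. The zeros are thus isolated, and (\ref{as:T}) holds.

\section{Resolution of the Problem}

\subsection{Main Results}

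\begin{theorem}\label{th:exist}
If $\lb_0>\lb_*$, problems (\ref{eq:N}) and (\ref{eq:phi}) have solutions for $\lb=\lb_0$.

If $\int_0^\infty B_*\leq\log2$, and in particular if $B$ vanishes at $x=0$, then
$$\text{problem (\ref{eq:N}) has a solution}\iff\lb_0>0\iff R_0>1 .$$
\end{theorem}

The constant $\log2$ is optimal (part \ref{sec:counter}), and the condition (\ref{as:D}) with $b$ bounded forces $R_0=2$ (Proposition \ref{prop:D}). Since $\beta$ is only measurable, we do not discuss the smoothness of $N$ and $\phi$.

With a singular repartition, the solutions may oscillate for ever. We shall exclude this by asking that a higher content never forbids a division:
\begin{equation}\label{as:M}
\begin{array}{l}
\mathcal O=\{(y,a,\theta)\in I\times(0,\infty)\times(0,1):\beta(a,X(a,y),\theta)>0\}\ \text{ is open,}\\[1mm]
\text{and if }(y,a,\theta)\in\mathcal O\text{ and }y<y'<x_M,\text{ then }(y',a,\theta)\in\mathcal O .
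\end{array}
\end{equation}
This holds for instance if $\beta=B$ is lower semicontinuous and nondecreasing in $x$. No analogue of the condition $\Gamma(2x)\neq2\Gamma(x)$ is required.

\begin{theorem}\label{th:gap}
If $\wp$ is not the Lebesgue measure, assume (\ref{as:M}). Then $\lb_0>\lb_*$ if and only if there exist $C,\omega>0$ and finitely many integers $k_i\geq0$, bounded Borel functions $\psi_i$ and functions $g_i\in L^1(\R_+\times I)$ such that, for all finite measures $n^0$ and all $t\geq0$,
\begin{equation}\label{eq:gap}
\Big\|e^{-\lb_0t}n(t)-\sum_it^{k_i}\langle n^0,\psi_i\rangle\,g_i\Big\|\leq Ce^{-\omega t}\|n^0\| .
\end{equation}
\end{theorem}

When $B$ vanishes at $x=0$, there are therefore only two regimes under these assumptions. Either the growth is subexponential and there is no eigenvector, or there is a spectral gap.

Uniqueness needs one more assumption. Write $y\leadsto x$ if, for some $k\geq1$, the density of $K_0^k(y,\cdot)$ is positive at $x$. These densities exist by Lemma \ref{lem:qc}, and we always take jointly measurable versions. A set $E\subset I$ with $|E|>0$ is called \emph{communicating} if $y\leadsto x$ for a.e. $(y,x)\in E^2$. We assume:
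\begin{equation}\label{as:U}
\text{the union of two communicating sets is communicating.}
\end{equation}

\begin{theorem}\label{th:uniq}
Assume $\lb_0>\lb_*$ and (\ref{as:U}). Then $\lb_0$ is the only $\lb>\lb_*$ for which (\ref{eq:N}) or (\ref{eq:phi}) has a solution. The solution $N$ is unique. The solution $\phi$ is unique up to a factor, and it can be normalised by $\langle N,\phi\rangle=1$. Under the assumption of Theorem \ref{th:gap}, we also have
\begin{equation}\label{eq:conv}
\big\|e^{-\lb_0t}n(t)-\langle n^0,\phi\rangle N\big\|\leq Ce^{-\omega t}\|n^0\| .
\end{equation}
Assumption (\ref{as:U}) holds in each of the following cases:
\begin{itemize}
\item[(a)] $\wp$ is the Lebesgue measure and $\int b(a,x,X(a,y))\,da>0$ for a.e. $(x,y)\in I^2$;
\item[(b)] $\beta>0$, and $X(a,y)\to x_M$ as $a\to\infty$ for all $y\in I$;
\item[(c)] (\ref{as:T}) holds, $\{\beta>0\}=\mathcal A\times I\times(0,1)$ for an open set of ages $\mathcal A$, and $\Gamma(a,x)/x$ is strictly decreasing in $x$.
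\end{itemize}
\end{theorem}

Case (a) is one of the two positivity assumptions of \cite[Theorem 2.3]{D}. In case (c), $\mathcal A$ may be bounded while $\Gamma$ changes sign, as in Case 2. Uniqueness in that situation was left open in \cite[part 3.1]{D}. We shall see that it can fail without the monotonicity of $\Gamma/x$.

\subsection{Quasi-Compactness of the Generation Kernel}

We use a theorem of Hennion \cite[Theorem III.3]{He}. The essential spectral radius of a bounded positive kernel $T$ on $I$ satisfies, for all $m\geq1$,
\begin{equation}\label{eq:Hennion}
r_e(T)\leq\Delta(T^m)^{1/m},\qquad\text{where}\quad\Delta(T)=\limsup_{|E|\to0}\ \sup_{y\in I}T(y,E).
\end{equation}
We also use the Krein--Rutman theorem in the following form. Suppose $r_e(T)<r=r(T)$. By positivity $r$ is in the spectrum, so it is a pole of the resolvent, of some order $m$. The norm limit
\begin{equation}\label{eq:KR}
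\Pi=\lim_{\zeta\downarrow r}(\zeta-r)^m(\zeta-T)^{-1}
\end{equation}
is then a nonzero positive kernel, and $T\Pi=\Pi T=r\Pi$. So $\Pi1$ is a nonnegative eigenfunction, and any nonzero $\Pi(y,\cdot)$ is a finite positive eigenmeasure.

It is convenient to consider all generations at once, by setting
$$\bar Q=\sum_{k\geq1}2^{-k}Q^{*k},\qquad\bar K_\lb=\sum_{k\geq1}2^{-k}K_\lb^k=K_\lb(2-K_\lb)^{-1}\quad(\lb>0).$$
We have $r(\bar K_\lb)=r(K_\lb)/(2-r(K_\lb))$. The null sets of $\bar K_\lb(y,\cdot)$ do not depend on $\lb$, and $\bar K_\lb^2(y,\cdot)\ll\bar K_\lb(y,\cdot)$.

\begin{lemma}\label{lem:qc}
The measures $K_\lb(y,\cdot)$ are absolutely continuous. If $\lb>\lb_*$, then $r_e(K_\lb)<1$, and $r_e(T)<1$ for every kernel $T$ with $0\leq T\leq\bar K_\lb$.
\end{lemma}

\begin{proof}
Let $\lb>0$ and $K=K_\lb$. We claim that:
\begin{itemize}
\item[(i)] if $0\leq g_j\leq1$ and $g_j\to0$ in $L^1(I)$, then $Kg_j\to0$ locally uniformly on $I$;
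\item[(ii)] $\sup_yK(y,(x_M-\eta,x_M))\to0$ as $\eta\to0$.
\end{itemize}
Given $\ep>0$, choose $A$ large and then $M$ large. By (\ref{as:b}), for all $0\leq g\leq1$,
$$Kg(y)\leq\ep+2M\int_0^A\!\!\int g(\theta X(a,y))\,\wp(d\theta)\,da .$$
It is thus enough to prove both claims for this double integral. In (ii), it is at most $A\,\wp((1-\eta/x_M,1))$, which tends to $0$.

For (i), let $y_j\to y\in I$. If $\wp$ is the Lebesgue measure, the integral at $y_j$ is at most $\|g_j\|_{L^1}\int_0^Ada/X(a,y_j)$, which tends to $0$. Under (\ref{as:T}), $[0,A]$ is covered, up to a set of arbitrarily small measure, by finitely many compact intervals on which $|\Gamma(a,X(a,y_j))|\geq c>0$ for $j$ large. On each of them,
$$\int g_j(\theta X(a,y_j))\,da\leq\min\big(A,\ \|g_j\|_{L^1}/(c\theta)\big).$$
Dominated convergence in $\theta$ proves (i). Absolute continuity follows by taking for $g_j$ the indicator of a fixed null set.

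Now let $\lb>\lb_*$. As $y\to0$, the density of $Q(y,dt,I)$ tends to $q_*$ almost everywhere, and boundedly on bounded intervals. Hence $K1(y)\to\rho_*(\lb)<1$. Fix $\rho\in(0,1)$ and $\delta>0$ such that $K1\leq\rho$ on $(0,\delta)$.

Let $|E_j|\to0$ and $f_{k,j}=K^k\1_{E_j}$. By (i) and induction, $f_{k,j}\to0$ locally uniformly as $j\to\infty$, for each $k\geq1$. Together with (ii), this gives $\|f_{k+1,j}-K(\1_{(0,\delta)}f_{k,j})\|\to0$. Therefore, uniformly on $I$,
$$f_{k,j}=K(\1_{(0,\delta)}K)^{k-1}\1_{E_j}+o(1)\leq2\rho^{k-1}+o(1).$$
So $\Delta(K^k)\leq2\rho^{k-1}$. The expansion of $\bar K_\lb^m$ in powers of $K$ has nonnegative coefficients and converges in norm, whence
$$\Delta(T^m)\leq\Delta(\bar K_\lb^m)\leq\frac2\rho\Big(\frac{\rho}{2-\rho}\Big)^m.$$
We conclude by (\ref{eq:Hennion}).
\end{proof}

The next lemma takes the place of an irreducibility assumption.

\begin{lemma}\label{lem:class}
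Let $\lb>\lb_*$ and $\frac12\bar K_\lb\leq T\leq\bar K_\lb$. Let $J\subset I$ be a Borel set with $r:=r(\1_JT\1_J)\geq1$. Then there exist a bounded $h\geq0$, with $H=\{h>0\}\subset J$, and a finite absolutely continuous measure $\mu\geq0$ on $H$, such that $\pi=h\mu$ is an invariant probability for the Markov kernel
$$P(y,dx)=\frac{T(y,dx)h(x)}{r\,h(y)}\qquad(y\in H).$$
Moreover, there is a communicating set $E\subset H$ such that $\pi(dy)P(y,dx)$ has an a.e. positive density on $E^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:qc} and (\ref{eq:KR}), $\1_JT\1_J$ has an eigenfunction $h\geq0$ for the eigenvalue $r$. The smaller kernel $\1_HT\1_H$ has the same eigenfunction, hence the same spectral radius. So it has an eigenmeasure $\mu$, which we normalise by $\langle\mu,h\rangle=1$. Then $\pi P=\pi$.

Call a set $F$ invariant if $P(y,F)=1$ for $\pi$-a.e. $y\in F$. Since $\pi P=\pi$, these sets form a $\sigma$-algebra. The probability $\pi(dy)P(y,dx)$ has a density on $I^2$, and both its marginals are $\pi$. It is therefore absolutely continuous with respect to $\pi\otimes\pi$. If the invariant $\sigma$-algebra had no atom, we could split $H$ into $k$ invariant sets $F_i$ of measure $1/k$. This probability would then be carried by $\bigcup F_i^2$, whose $\pi\otimes\pi$-measure is $1/k$. That is impossible for $k$ large.

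Let $E$ be an atom, chosen inside the set where $\pi$ has a positive density. For a.e. $y\in E$, the measure $P(y,\cdot)$ is carried by $E$. The subset of $E$ where its density is positive is invariant, because $P^2(y,\cdot)\ll P(y,\cdot)$. So this subset is almost all of $E$, which proves the last assertion.
\end{proof}

\subsection{Desynchronisation of the Births}\label{sec:desync}

We first treat singular repartitions. Until Lemma \ref{lem:rect}, we assume (\ref{as:T}) and (\ref{as:M}).

A \emph{lineage} is a finite sequence $w=(a_i,\theta_i)_{1\leq i\leq k}$, with $a_i>0$ and $\theta_i\in(0,1)\cap\operatorname{supp}\wp$. Given $y_0=y\in I$, put $y_i=\theta_iX(a_i,y_{i-1})$ and $F_w(y)=y_k$. This function is $C^1$ in all its variables, and $F_w'=\p_yF_w>0$. The lineage is \emph{admissible at $y$} if $(y_{i-1},a_i,\theta_i)\in\mathcal O$ for all $i$. By (\ref{as:M}), this is an open condition, and it remains true when $y$ increases. We write $ww'$ for $w$ followed by $w'$.

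The measure $Q^{*k}(y,\cdot)$ is the image, by the map
\begin{equation}\label{eq:map}
w\mapsto(a_1+\dots+a_k,\ F_w(y)),
\end{equation}
of a measure equivalent to $(da\,\wp(d\theta))^{\otimes k}$ restricted to the lineages admissible at $y$.

Write $y\to x$ if $x=F_w(y)$ for some $w$ admissible at $y$ with $\p_{a_i}F_w(y)\neq0$ for some $i$. This relation is transitive by the chain rule, and open in $I^2$ by the implicit function theorem. For such a $w$, and for all nearby values of the other coordinates, $a_i\mapsto F_w(y)$ is a local diffeomorphism onto a neighbourhood of $x$. Fubini's theorem then gives the following property.
\begin{equation}\label{eq:charge}
\begin{array}{l}
\text{If $E$ meets every neighbourhood of $x$ in positive measure, then in every}\\
\text{neighbourhood of $w$ the lineages $w'$ with $F_{w'}(y)\in E$ have positive measure.}
\end{array}
\end{equation}
By (\ref{as:T}), almost every lineage has $\p_{a_k}F_w(y)\neq0$. Together with (\ref{eq:charge}), this shows that $\bar K_\lb(y,\cdot)$ is equivalent to the Lebesgue measure on $\{x:y\to x\}$.

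When $y\to y$, we call $\{x:y\to x\to y\}$ a \emph{class}. Classes are open, pairwise disjoint and communicating. By Fubini's theorem, every communicating set lies in a class, up to a null set.

The following lemma is the key point. If the births in a class were synchronised, one lineage would reproduce exactly every content up to $x_M$, which is impossible.

\begin{lemma}\label{lem:rank}
For every class $\cC$, there exist $y\in\cC$ and a lineage $w$ admissible at $y$ such that $F_w(y)\in\cC$ and the derivatives $\p_{a_i}F_w(y)$ are not all equal.
\end{lemma}

\begin{proof}
Suppose that these derivatives are equal for all such $(y,w)$, and call $\dot F_w(y)$ their common value. Let $w_\ep$ be the lineage $w$ with $\ep$ added to its last age.

\emph{Step 1: if $w$ is admissible at $y\in\cC$, $F_w(y)=y$ and $\dot F_w(y)\neq0$, then $F_w$ is the identity near $y$.} In the lineage $ww$, compare an age of the first copy with an age of the second. This gives $F_w'(y)\dot F_w(y)=\dot F_w(y)$, so $F_w'(y)=1$. Near $y$, the implicit function theorem provides a $C^1$ function $\ep(x)$ with $\ep(y)=0$ and $F_{w_{\ep(x)}}(x)=x$. The same argument applies to each pair $(x,w_{\ep(x)})$, so $F'_{w_{\ep(x)}}(x)=1$. Differentiating the identity $F_{w_{\ep(x)}}(x)=x$ now gives $\ep'(x)=0$.

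\emph{Step 2: continuation.} Take $y\in\cC$. Since $y\to y$, there is a lineage $w$ as in Step 1. Let $(a,\theta)$ be its last term, and let $g(x)=\theta\,\Gamma(a,x/\theta)$, a Lipschitz function on $[0,\theta x_M]$. The derivative of $F_w(x)$ with respect to the last age is $g(F_w(x))$.

Let $[y,s)$ be the largest interval of this form on which $F_w(x)=x$ and $g(x)\neq0$. Then $y<s\leq\theta x_M<x_M$ and $F_w(s)=s$. By (\ref{as:M}), $w$ is admissible on $[y,x_M)$, so $x\to x$ for all $x\in[y,s)$. Since the classes are open and disjoint, $[y,s)\subset\cC$. If $g(s)\neq0$, we would get $s\in\cC$ in the same way, and Step 1 at $s$ would contradict maximality. Hence $g(s)=0$.

\emph{Step 3: contradiction.} Choose $\ep_0>0$ such that $w_\ep$ is admissible at $y$, and hence on $[y,x_M)$, for $|\ep|\leq\ep_0$. For $x\in(y,s)$ put $\xi(\ep)=F_{w_\ep}(x)$. As long as $\xi(\ep)\in(y,s)$, our hypothesis applies to $(x,w_\ep w)$. Comparing the last age of $w_\ep$ with the last age of $w$, we find
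$$\xi'(\ep)=g(\xi(\ep)),\qquad\xi(0)=x .$$
The point $s$ is an equilibrium of this Lipschitz equation. So, for $x$ close to $s$, $\xi$ stays in $(y,s)$ for $|\ep|\leq\ep_0$, and it tends to $s$ as $x\uparrow s$. Thus $F_{w_\ep}(s)=s$ for all $|\ep|\leq\ep_0$. But $F_{w_\ep}(s)=\theta X(a+\ep,y')$ for some $y'\in I$ independent of $\ep$. This contradicts (\ref{as:T}).
\end{proof}

We call $D\times D'\subset I^2$ a \emph{good rectangle} if $|D|,|D'|>0$ and
\begin{equation}\label{eq:good}
\bar Q(y,dt,dx)\geq\1_D(y)\,u(t)\,\1_{D'}(x)\,dt\,dx
\end{equation}
for some nonzero $u\geq0$ in $C_c^\infty(0,\infty)$. The end of the next proof is a version of the classical construction of small sets; see \cite{Nu,NN}.

\begin{lemma}\label{lem:rect}
Under the assumption of Theorem \ref{th:gap}, if $E$ is communicating, then $E^2$ contains a good rectangle.
\end{lemma}

\begin{proof}
Let $p_k(y,t,x)$ be a jointly measurable density of the absolutely continuous part of $Q^{*k}(y,\cdot)$. We first show that
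\begin{equation}\label{eq:ac}
\sum_k\int_0^\infty\!\!\int_Ep_k(y,t,x)\,dx\,dt>0\qquad\text{for a.e. }y\in E.
\end{equation}
If $\wp$ is the Lebesgue measure, each $Q^{*k}(y,\cdot)$ is absolutely continuous, and (\ref{eq:ac}) is clear.

Otherwise, let $\cC$ be the class which contains almost all of $E$. Take $y\in\cC$, and a density point $x\in\cC$ of $E$. Extend the lineage of Lemma \ref{lem:rank} at both ends to get an admissible lineage $w$ from $y$ to $x$. By the chain rule, the $\p_{a_i}F_w(y)$ are still not all equal. So near $w$, the map (\ref{eq:map}) is a submersion in the age variables. The lineages near $w$ therefore contribute an absolutely continuous measure, and it charges $\R_+\times E$ by (\ref{eq:charge}). This proves (\ref{eq:ac}).

Let $\Omega_k=\{(y,t,x)\in E\times\R_+\times E:p_k>\ep\}$. As $k$ and $\ep$ vary, the first coordinates of the density points of these sets cover almost all of $E$, by (\ref{eq:ac}). Their last coordinates cover a subset of $E$ of positive measure. So we can find $k,l,\ep$ and density points $(y_0,t_1,y_1)$ of $\Omega_k$ and $(y_1,t_2,y_2)$ of $\Omega_l$ with the same $y_1$.

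Choose $\eta>0$ so that each of the two sets fills more than $9/10$ of the cube of side $2\eta$ centred at its point. Let $D$ be the set of $y$ for which the section of $\Omega_k$ fills more than $9/10$ of the corresponding square. Define $D'$ in the same way, from the last coordinate of $\Omega_l$. Both are subsets of $E$ of positive measure.

Let $y\in D$, $x\in D'$ and $|t-t_1-t_2|\leq\eta$. The pairs $(s,x')$ with $|s-t_1|\leq\eta$, $|t-s-t_2|\leq\eta$ and $|x'-y_1|\leq\eta$ cover an area of at least $2\eta^2$. Outside an area of at most $0.8\,\eta^2$, they satisfy $(y,s,x')\in\Omega_k$ and $(x',t-s,x)\in\Omega_l$. Hence
$$\iint p_k(y,s,x')\,p_l(x',t-s,x)\,ds\,dx'\geq\ep^2\eta^2 .$$
Since $\bar Q\geq2^{-k-l}Q^{*k}*Q^{*l}$, this gives (\ref{eq:good}).
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{th:exist}]
If $\lb_0>\lb_*$, Lemmas \ref{lem:r} and \ref{lem:qc} give $r_e(K_{\lb_0})<1=r(K_{\lb_0})$. By (\ref{eq:KR}) there exist $h=K_{\lb_0}h$ and $\mu=\mu K_{\lb_0}$, and $\mu$ is absolutely continuous by Lemma \ref{lem:qc}. Lemma \ref{lem:char} then provides $N$ and $\phi$. When $\lb_*=0$, the remaining implications are in Lemmas \ref{lem:char} and \ref{lem:r}.
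\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Assume first $\lb_0>\lb_*$. We use a finite rank version of Nummelin's splitting \cite{Nu} to reduce the problem to a matrix renewal equation. A hat denotes the Laplace transform in time, and $\bar K=\bar K_{\lb_0}$, so that $r(\bar K)=1$.

\emph{Step 1: splitting.} Choose countably many good rectangles $D_j\times D_j'$, $j\geq1$, whose union has maximal measure. Every good rectangle lies in this union, up to a null set. Let $u_j$ be $2^{-j-1}$ times the function given by (\ref{eq:good}), and set
$$\Lambda_j(y,dt,dx)=s_j(y)\,u_j(t)\,dt\,\nu_j(dx),\qquad s_j=\1_{D_j},\qquad\nu_j=\1_{D'_j}\,dx .$$
Then $\sum_j\Lambda_j\leq\bar Q/2$, so $T=\bar K-\sum_j\hat\Lambda_j(\lb_0)$ lies between $\bar K/2$ and $\bar K$.

We claim that $r(T)<1$. If not, $r(T)=1$, and Lemma \ref{lem:class} with $J=I$ provides $h,\mu,\pi,P$ and $E$. Write $\bar K(y,dx)=\chi(y,x)T(y,dx)$ with $1\leq\chi\leq2$. By Lemma \ref{lem:rect}, $\chi>1$ on a subset of $E^2$ of positive measure. Hence
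$$c:=\iint\log\chi(y,x)\,\pi(dy)P(y,dx)>0 .$$
Let $(Y_i)$ be the stationary Markov chain with law $\pi$ and kernel $P$. By Jensen's inequality,
$$\langle\mu,\bar K^kh\rangle\geq\mathbb E\prod_{i<k}\chi(Y_i,Y_{i+1})\geq e^{ck}.$$
This contradicts $r(\bar K)=1$ and proves the claim.

The series defining $T$ converges in norm, the Laplace transforms are norm continuous for $\lb>0$, and the spectral radius is upper semicontinuous. So there exist $m$ and $\lb_1\in(0,\lb_0)$ such that $R=\bar Q-\sum_{j\leq m}\Lambda_j$ satisfies $r(\hat R(\lb_1))<1$. Thus $W=\sum_{k\geq0}R^{*k}$ is a positive kernel and $\hat W(\lb_1)$ is bounded. Expanding the powers of $\bar Q=R+\sum_{j\leq m}\Lambda_j$, we find
\begin{equation}\label{eq:split}
\sum_{k\geq0}\bar Q^{*k}=W+\sum_{i,j\leq m}(Ws_i)*v_{ij}*(\nu_jW),\qquad v=\sum_{k\geq0}u*(\sigma*u)^{*k}.
\end{equation}
Here $u=\operatorname{diag}(u_1,\dots,u_m)$, and $\sigma$ is the matrix of the measures $\sigma_{ij}=\nu_iWs_j$ on $\R_+$.

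\emph{Step 2: the matrix renewal equation.} For real $\lb>\lb_0$ we have $r(\bar K_\lb)<1$. By (\ref{eq:split}),
$$\sum_{k\geq0}\big[(\hat\sigma\hat u)^k\hat\sigma\big]_{ij}(\lb)=\sum_{k\geq0}\langle\nu_i,\bar K_\lb^ks_j\rangle<\infty .$$
So the nonnegative matrix $\hat\sigma\hat u(\lb)$ has spectral radius less than $1$ for $\lb>\lb_0$, and at most $1$ for $\lb=\lb_0$. For $\operatorname{Re}\zeta>\lb_0$ we thus have
$$\hat v(\zeta)=\hat u(\zeta)\big(1-\hat\sigma\hat u(\zeta)\big)^{-1}.$$
The right-hand side is meromorphic on $\operatorname{Re}\zeta>\lb_1$.

Let $\operatorname{Re}\zeta\geq\lb_0$ and $\zeta\neq\lb_0$. Since the $u_j$ are nonzero continuous nonnegative functions, there is $\kappa<1$ with $|\hat u_j(\zeta)|\leq\kappa\,\hat u_j(\lb_0)$ for all $j\leq m$. Entrywise comparison shows that $\hat\sigma\hat u(\zeta)$ has spectral radius at most $\kappa$, so $\zeta$ is not a pole. Moreover, uniformly on $\operatorname{Re}\zeta\geq\lb_1$, $\hat\sigma$ is bounded and $\hat u=O(|\operatorname{Im}\zeta|^{-2})$. Hence $\hat v=O(|\operatorname{Im}\zeta|^{-2})$ for $|\operatorname{Im}\zeta|$ large.

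It follows that, for some $\lb_2\in(\lb_1,\lb_0)$, the only possible pole in $\operatorname{Re}\zeta\geq\lb_2$ is $\lb_0$. Extend the continuous function $v$ by $0$ to $t<0$, and move the line of Laplace inversion to $\operatorname{Re}\zeta=\lb_2$. We obtain a matrix of polynomials $\mathcal P$ such that
\begin{equation}\label{eq:v}
|v(t)-e^{\lb_0t}\mathcal P(t)|\leq Ce^{\lb_2t}\qquad\text{for all }t\in\R .
\end{equation}

\emph{Step 3: return to the semigroup.} The definition of $\bar Q$ gives $\sum_{k\geq1}Q^{*k}=2\sum_{k\geq1}\bar Q^{*k}$. Insert this and (\ref{eq:split}) in (\ref{eq:M}). Uniformly in $z$ and in $\|f\|\leq1$, we get
$$M_tf(z)=O(e^{\lb_1t})+\sum_{i,j}\iint\alpha_i(z,ds)\,v_{ij}(t-s-s')\,\gamma_j(f,s')\,ds',$$
where $\alpha_i=2\,Q*Ws_i$ and $\gamma_j(f,\cdot)=\nu_jW*\cS f$. These satisfy
$$\int e^{-\lb_1s}\alpha_i(z,ds)\leq C,\qquad|\gamma_j(f,s')|\leq Ce^{\lb_1s'}.$$
By (\ref{eq:v}), replacing $v(t)$ by $e^{\lb_0t}\mathcal P(t)$ produces an error $O(e^{\lb_2t})$. What remains is $e^{\lb_0t}$ times a finite linear combination of terms
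$$t^k\int s^le^{-\lb_0s}\alpha_i(z,ds)\ \int s^{l'}e^{-\lb_0s}\gamma_j(f,s)\,ds .$$
The first integral is a bounded function of $z$. The second, as a function of $f$, is a finite measure. It is absolutely continuous, because so is the content marginal of $\nu_jW$ and because $(a,y)\mapsto(a,X(a,y))$ is a diffeomorphism. This proves (\ref{eq:gap}) with $\omega=\lb_0-\lb_2$.

\emph{Step 4: the converse.} Fix $t$. Up to time $t$, all descendants of a newborn cell $y$ have content at most $e^{L_tt}y$. By induction and dominated convergence, $Q^{*k}(y,[0,t]\times I)\to\int_0^tq_*^{*k}$ as $y\to0$. So, by (\ref{eq:bound}), for every $\eta>0$,
$$\liminf_{y\to0}M_t\1_{\{x<\eta\}}(y)\geq m_*(t):=1+\frac12\sum_{k\geq1}\int_0^tq_*^{*k}.$$
The Laplace transform of $m_*$ is finite only for $\lb>\lb_*$. In particular, $\lb_0\geq\lb_*$ always holds. If (\ref{eq:gap}) holds, test it against $\1_{\{x<\eta\}}$ with $n^0=\delta_{(0,y)}$, and let $y\to0$ and then $\eta\to0$. The terms containing the $g_i$ disappear, which leaves $m_*(t)\leq Ce^{(\lb_0-\omega)t}$. Hence $\lb_*\leq\lb_0-\omega$.
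\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
\emph{The eigenvalue.} Let $\mu=\mu K_\lb$ and $h=K_{\lb'}h$ be nonnegative and nonzero, with $\lb,\lb'>\lb_*$. Apply Lemma \ref{lem:class} to $\bar K_\lb$ with $J=\{d\mu/dx>0\}$, and to $\bar K_{\lb'}$ with $J=\{h>0\}$. Each of these two sets contains a communicating set. By (\ref{as:U}),
\begin{equation}\label{eq:pair}
\langle\mu,h\rangle=\langle\mu,\bar K_\lb h\rangle>0 .
\end{equation}
Since $\langle\mu,K_\lb h\rangle>0$, the functions given by (\ref{eq:char}) satisfy $\langle N,\phi\rangle>0$. Computing $\langle N,M_t\phi\rangle$ in two ways gives $\lb=\lb'$. By Theorem \ref{th:exist}, either of the two can be taken equal to $\lb_0$, so $\lb_0$ is the only eigenvalue above $\lb_*$.

\emph{The eigenvectors.} Let $\Pi$ be given by (\ref{eq:KR}) for $T=K_{\lb_0}$. We have $\Pi^2=\lim_{\zeta\downarrow1}(\zeta-1)^{m-1}\Pi$, and $\Pi^21\neq0$ by (\ref{eq:pair}). So $m=1$ and $\Pi$ is a projection.

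Suppose that its rank is at least $2$. Then there is a real $f=\Pi f\neq0$ with $\langle\mu,f\rangle=0$. The invariant functions $h_\pm=\Pi f_\pm$ satisfy $h_\pm\geq f_\pm$, with equality $\mu$-a.e. because $\mu\Pi=\mu$. One of them is nonzero, so (\ref{eq:pair}) gives $\langle\mu,f_+\rangle=\langle\mu,f_-\rangle>0$. The invariant measure $\mu'=(\1_{f>0}\,\mu)\Pi$ then has $\langle\mu',h_+\rangle>0$ and $\langle\mu',h_-\rangle=0$, although $h_-\neq0$. This contradicts (\ref{eq:pair}). So $\Pi$ has rank one, which proves uniqueness.

\emph{Convergence.} The polynomial in (\ref{eq:gap}) is nonzero, by definition of $\lb_0$. Let $k$ be its degree. Its leading coefficient $\Pi'=\lim t^{-k}e^{-\lb_0t}M_t$ is a positive kernel, with $\Pi'M_s=M_s\Pi'=e^{\lb_0s}\Pi'$. By uniqueness, $\Pi'f=c\,\langle N,f\rangle\phi$ for some $c>0$. Taking $f=\phi$ gives $k=0$ and $c=1$, which is (\ref{eq:conv}).

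\emph{The three cases.} In case (a), $I$ itself is communicating.

In case (b), let $\bar\theta=\sup\operatorname{supp}\wp$ and $J=(0,\bar\theta x_M)$. All births take place in $J$, so it is enough to show that $\bar K_\lb(y,E)>0$ for all $y\in I$ and all $E\subset J$ with $|E|>0$. We may suppose $E\subset(\eta,\theta_1x_M)$, with $\eta>0$ and $\theta_1<\bar\theta$. A sequence of early divisions leads from $y$ to a content $y'<\eta$ with positive probability. For $\theta>\theta_1$, the range of the $C^1$ map $a\mapsto\theta X(a,y')$ contains $E$. The preimage of $E$ thus has positive measure, and $K_\lb(y',E)>0$.

In case (c), (\ref{as:M}) holds and admissibility does not depend on the starting content. The ratio $X(a,y)/y=\exp\int_0^a\frac{\Gamma(s,X(s,y))}{X(s,y)}ds$ is strictly decreasing in $y$, and hence so is $F_w(y)/y$. Suppose that $x\to x$ through a lineage $w$. Since $F_w$ is increasing, its iterates starting from any $y\in I$ converge monotonically to $x$. The relation $\to$ is open, so $y\to x$. There is therefore at most one class, and (\ref{as:U}) follows.
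\end{proof}

\section{Explicit Criteria and Optimality of the Assumptions}\label{part:opt}

\subsection{Case of a Bounded Repartition Function}

We first check that the existence condition of \cite{D} is a particular case of ours.

\begin{proposition}\label{prop:D}
If $b$ is a bounded function and (\ref{as:D}) holds, then $R_0=2$.
\end{proposition}

\begin{proof}
By (\ref{as:D}), the mean cycle length $\tau(y)=\int_0^\infty S(y,a)\,da$ is integrable on $I$. So $K_01=2$ almost everywhere, and $K_0(y,\cdot)/2$ has a density bounded by $\|b\|_\infty\tau(y)$. The probability densities $f_0=1/x_M$ and $f_{k+1}=f_kK_0/2$ satisfy
$$\|f_{k+1}\|_\infty\leq\|b\|_\infty\Big(M+\|f_k\|_\infty\int_{\tau>M}\tau\Big)\leq M\|b\|_\infty+\frac12\|f_k\|_\infty$$
for $M$ large. They are thus uniformly bounded, and $\int f_k\tau\leq C$. Consequently the probability measure $2^{-k}\int f_0(y)Q^{*k}(y,dt,I)\,dy$ has mean at most $Ck$. Jensen's inequality gives $\|K_\lb^k\|\geq2^ke^{-\lb Ck}$, so $r(K_\lb)\geq2e^{-\lb C}$.
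\end{proof}

\subsection{Case of a Self-Similar Repartition}

For $p\geq0$, let $\wp_p=\int\theta^p\,\wp(d\theta)$, and define
$$\ell_c=\min\Big\{\frac{p}{1-2\wp_p}\ :\ p>0,\ 2\wp_p<1\Big\}.$$
The minimum is attained, since the function tends to infinity at both ends of its domain. We have $\ell_c=3+2\sqrt2$ for the uniform repartition and $\ell_c\approx3.86$ for equal mitosis. The same constants appear in \cite{VW}, in a condition on large sizes. The mechanism below is akin to the one which causes local explosion of self-similar growth-fragmentations \cite{BS}.

\begin{theorem}\label{th:ell}
Let $\beta=B$.
\begin{itemize}
\item[(i)] Suppose that, for each $\eta>0$, $\int_0^AB(a,X(a,y))\,da\to\infty$ as $A\to\infty$, uniformly in $y\in[\eta,x_M)$. Suppose also that, for some $\delta\in I$ and $0<\ell<\ell_c$,
$$xB(a,x)\leq\ell\,\Gamma(a,x)\qquad\text{for all }a\geq0,\ x\leq\delta .$$
Then $\lb_0>0$.
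\item[(ii)] If $xB\geq\ell_c\Gamma$ on $\R_+\times I$, problem (\ref{eq:N}) has no solution.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $e_i$ be standard exponential variables and let $\theta_i$ have law $\wp$, all of them independent. Starting from $Y_0=y$, define $\tau_i$ by $\int_0^{\tau_i}B(a,X(a,Y_{i-1}))\,da=e_i$, and put $Y_i=\theta_iX(\tau_i,Y_{i-1})$. Then
$$K_\lb^kf(y)=2^k\,\mathbb E\big[e^{-\lb(\tau_1+\dots+\tau_k)}f(Y_k)\big].$$
Since $\Gamma\geq0$ for $x\leq\delta$, a characteristic which reaches $[\delta,x_M)$ stays there. Below $\delta$, it satisfies $\p_a\log X\geq B/\ell$. Hence
\begin{equation}\label{eq:walk}
Y_i\geq\theta_i\min\big(\delta,\ Y_{i-1}e^{e_i/\ell}\big).
\end{equation}
Let $\xi_i=e_i/\ell+\log\theta_i$. For $0\leq p<\ell$ we have $\mathbb Ee^{p\xi_1}=\ell\wp_p/(\ell-p)$, and this exceeds $1/2$ because $\ell<\ell_c$. It is continuous in $p$, tends to infinity as $p\uparrow\ell$, and is infinite for $p\geq\ell$. Cram\'er's theorem, which holds for any i.i.d. real variables \cite{CP}, gives
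$$\lim_{k\to\infty}\mathbb P(\xi_1+\dots+\xi_k\geq0)^{1/k}=\inf_{p\geq0}\mathbb Ee^{p\xi_1}>\frac12 .$$
So we can fix $k$, and then $c$, such that the event
$$\mathcal E=\Big\{\sum_{i\leq k}\xi_i\geq0,\quad\sum_{i\leq k}e_i\leq c,\quad\prod_{i\leq k}\theta_i\geq e^{-c}\Big\}$$
has probability greater than $2^{-k}$.

Let $\eta=\delta e^{-c/\ell}$ and $y\geq\eta$. On $\mathcal E$, (\ref{eq:walk}) gives by induction $Y_i\geq\eta e^{\xi_1+\dots+\xi_i}$ for $i\leq k$. So $Y_k\geq\eta$, and all the $Y_i$ are at least $\eta e^{-c}$. By the first hypothesis, the $\tau_i$ are then bounded by a constant $A$ independent of $y$. Therefore
$$K_\lb^k(y,[\eta,x_M))\geq2^k\,\mathbb P(\mathcal E)\,e^{-\lb kA}\qquad\text{for all }y\geq\eta .$$
This gives $R_0>1$.

(ii) Let $p$ realise the minimum defining $\ell_c$, and let $h(x)=x^p$. Along a characteristic,
$$\p_a(SX^p)=SX^p\big(p\,\Gamma/X-B\big)\leq-2\wp_p\,BSX^p .$$
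Integrating in $a$ gives $K_0h\leq h$. Hence $K_\lb h<h$ everywhere for $\lb>0$, and no nonzero finite $\mu\geq0$ satisfies $\mu=\mu K_\lb$.
\end{proof}

Let us return to the examples of part \ref{sec:ex}, with an arbitrary law $\wp$.

In Case 1, take $B=\ell x^\gamma$ with $\ell,\gamma>0$. If $\gamma>\alpha-1$, we have existence, uniqueness and (\ref{eq:conv}) for every $\ell$. If $\gamma=\alpha-1$, these properties hold when $\ell<\ell_c$, and there is no solution when $\ell\geq\ell_c$. By comparison, boundedness of $b$ requires $\gamma\geq1$. Condition (\ref{as:D}) then requires $\alpha<2$, since otherwise $\tau(y)\geq c/y$ near $0$.

In Case 2, take $B=\ell x^\gamma\1_{A^*<a<A_1}$ with $\ell,\gamma>0$. If $A_1=\infty$, existence, uniqueness and (\ref{eq:conv}) always hold. If $A_1<\infty$, they hold if and only if $R_0>1$.

\subsection{Some Counterexamples}\label{sec:counter}

{\bf The constant $\log2$ is optimal.} Let $\beta=B=B_*(a)$ be any bounded rate with $\int B_*>\log2$, and let $\wp$ have mean $1/2$. Take $x_M=1$ and $\Gamma=cx(1-x)$, with $0<c<\lb_*$. Since $K_\lb1=\rho_*(\lb)$, we have $\lb_0=\lb_*>0$, and this is the only possible eigenvalue. But $h(x)=x$ satisfies
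$$K_{\lb_*}h(y)\leq\frac y2\int_0^\infty q_*(a)e^{-(\lb_*-c)a}\,da<h(y).$$
So (\ref{eq:N}) has no solution, although the growth is exponential.

\medskip\noindent{\bf Assumption (\ref{as:T}) is needed for existence.} Take equal mitosis, $x_M=1$, $B=x\1_{a>1}$ and $\Gamma=2\log4\,(1-a)_+\,x(1-x)$. Then
$$K_\lb(y,\cdot)=\frac{4e^{-\lb}F(y)}{\lb+2F(y)}\,\delta_{F(y)},\qquad F(y)=\frac{2y}{1+3y}.$$
The fixed point $1/3$ of $F$ gives $R_0=2$. Let $\mu=\mu K_\lb$ with $\lb>0$. For small $\delta$ we have $F(\delta)>\delta$ and $\mu((0,F(\delta)))\leq\frac12\mu((0,\delta))$, so $\mu((0,\delta))=0$. Hence $\mu$ is carried by all the iterated images of $[\delta,1)$ under $F$, and these shrink to $\{1/3\}$. So (\ref{eq:N}) has no solution in $L^1$.

\medskip\noindent{\bf Assumption (\ref{as:M}) is needed for the gap.} This is the classical obstruction of \cite{DHT}. Take equal mitosis, $x_M=3$, $B=2\cdot\1_{1<x<2}$, and $\Gamma=\Gamma(x)$ positive on $I$ and equal to $x$ on $[0,2]$. A cell born in $(1/2,1)$ divides with probability $3/4$ before age $\log4$, and its daughters are born in $(1/2,1)$. So $\lb_0>0=\lb_*$. However, the solution starting from $\delta_{(a,x)}$ is carried by the countably many contents $X(t,2^{-k}x)$, so it is singular. Then (\ref{eq:gap}) would give $\|M_t1\|\leq Ce^{(\lb_0-\omega)t}$, which contradicts the definition of $\lb_0$.

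\medskip\noindent{\bf Uniqueness can fail when $\Gamma$ changes sign.} Take the uniform repartition, $x_M=10$, and
$$\Gamma=cx(1-x)(2-x)(10-x),\qquad B=\1_{1<a<2}\,B_1(x).$$
Here $B_1$ is smooth and nondecreasing, vanishes only at $0$, and equals $1$ on $[0.9,1]$ and $k$ on $[9,10]$. Let $E_1=[0.1,1)$ and $E_2=[2.25,10)$. For $c$ large, the characteristics starting in $E_1$ and $E_2$ lie in $[0.9,1)$ and $[9,10)$ respectively from age $1$ on.

The interval $(0,1)$ is invariant. The model restricted to it satisfies
$$K_\lb(y,E_1)\geq\tfrac{16}9(1-e^{-1})e^{-2\lb}>1.1\,e^{-2\lb}\quad(y\in E_1),\qquad\|K_\lb\|\leq2(1-e^{-1})e^{-\lb}<1.3\,e^{-\lb}.$$
By Theorem \ref{th:exist}, it has an eigenvector with eigenvalue in $(0,\log1.3)$. Extended by zero, this eigenvector solves (\ref{eq:N}) on $I$. On the other hand, for $y\in E_2$,
$$K_\lb(y,E_2)\geq\frac32\int_1^2ke^{-k(a-1)-\lb a}\,da,$$
and the right-hand side tends to $\frac32e^{-\lb}$ as $k\to\infty$. For $k$ large we thus have $\lb_0>\log1.4$, and Theorem \ref{th:exist} gives a second solution.

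\section{Application to a Two Phase Model}\label{part:two}

In the non-linear model of \cite{BCP,D}, proliferating cells $p$ die at rate $d_1$ and become quiescent at a constant rate $L$. Quiescent cells $q$ are recruited at a rate which decreases with the population. When quiescent cells do not die, the system is
\begin{equation}\label{eq:two}
\left\{\begin{array}{l}
\p_tp+\p_ap+\p_x[\Gamma p]+(B+d_1+L)\,p=G(t)\,q,\qquad p(t,0,x)=2\iint b(a,x,y)\,p(t,a,y)\,dy\,da,\\[2mm]
\p_tq=Lp-G(t)\,q,\qquad G(t)=\dfrac{\alpha_1\vartheta^m}{\vartheta^m+\cN(t)^m},\qquad\cN(t)=\langle p(t),\phi^*\rangle+\langle q(t),\psi^*\rangle,
\end{array}\right.
\end{equation}
with $\alpha_1,\vartheta,m>0$. Proposition 4.7 of \cite{D} gives $\cN(t)\to\infty$ and $\cN(t)\leq Ct^{1/m}$. The spectral gap turns this bound into an equivalent.

\begin{theorem}\label{th:two}
Assume that (\ref{eq:conv}) holds and that $0\leq d_1<\lb_0<L+d_1$. Let $\phi^*$ and $\psi^*$ be bounded, and bounded below by a positive multiple of $\phi$. Let $(p,q)\in C(\R_+;L^1)^2$ be a nonnegative mild solution of (\ref{eq:two}) with $\langle p(0)+q(0),\phi\rangle>0$. Then, as $t\to\infty$,
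$$\cN(t)\sim\vartheta\Big(\frac{m\,\alpha_1(\lb_0-d_1)}{L+d_1-\lb_0}\,t\Big)^{1/m},\qquad\frac{\iint p}{\iint(p+q)}\sim\frac1{m(\lb_0-d_1)\,t},$$
and both $p/\iint p$ and $q/\iint q$ tend to $N$ in $L^1$.
\end{theorem}

\begin{proof}
Let $c=L+d_1-\lb_0$, so that $0<c<L$. The functions $U=\langle p,\phi\rangle$ and $V=\langle q,\phi\rangle$ solve the cooperative system
\begin{equation}\label{eq:ode}
U'=-cU+GV,\qquad V'=LU-GV,
\end{equation}
and they are positive for $t>0$.

On the space $\{f\in L^1:\langle f,\phi\rangle=0\}$, use the norm $\sup_{t\geq0}e^{(\omega-\lb_0)t}\|fM_t\|$. It is equivalent to the $L^1$ norm by (\ref{eq:conv}), and for it $M_t$ has norm at most $e^{(\lb_0-\omega)t}$. Apply Duhamel's formula to $p-UN$ and $q-VN$ in this norm. By comparison,
$$\|p-UN\|\leq\tilde U,\qquad\|q-VN\|\leq\tilde V,$$
where $(\tilde U,\tilde V)$ is a positive solution of (\ref{eq:ode}) with $c+\omega$ in place of $c$ and the same $G$. A second comparison gives $\tilde U\leq CU$ and $\tilde V\leq CV$ for $t\geq1$. So, for $t\geq1$, $\cN$ lies between two positive multiples of $U+V$.

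Put $Z=LU+cV$ and $\varrho=U/V$. Then
$$(U+V)'=(L-c)U,\qquad Z'=(L-c)GV,\qquad\varrho'=G-(c-G+L\varrho)\varrho .$$
If the increasing function $U+V$ were bounded, $G$ would be bounded below. Then $(U+V+Z)'$ would be bounded below by a positive constant, a contradiction. So $Z\to\infty$ and $\cN\to\infty$, whence $G\to0$ and $\varrho\to0$.

Define $\tilde Z=L\tilde U+(c+\omega)\tilde V$ and $\tilde\varrho=\tilde U/\tilde V$. In the same way $\tilde\varrho\to0$, and
$$\frac{Z'}Z=\Big(\frac Lc-1+o(1)\Big)G,\qquad\frac{\tilde Z'}{\tilde Z}=\Big(\frac L{c+\omega}-1+o(1)\Big)G .$$
Since $Z\to\infty$, we have $\int^\infty G=\infty$, and therefore $\tilde Z/Z\to0$. It follows that $q/V\to N$, and that $\cN\sim\kappa Z$ with $\kappa=\langle N,\psi^*\rangle/c>0$. Consequently
$$\big((\kappa Z)^m\big)'\longrightarrow m\,\alpha_1\vartheta^m\,\frac{L-c}c,$$
which gives the first equivalent. It also gives $tG\to c/(m(L-c))$.

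Finally, $(t\varrho)'=tG-(c+o(1))\,t\varrho$, so $t\varrho\to1/(m(L-c))$. Similarly $t\tilde\varrho$ is bounded. Thus $\tilde U/U=O(\tilde V/V)\to0$ and $p/U\to N$. Since $L-c=\lb_0-d_1$, the second equivalent follows.
\end{proof}

\noindent{\bf Discussion.} The conclusion of \cite{D} suggests, on heuristic grounds, that the proliferating fraction decays like $t^{-m}$. By Theorem \ref{th:two}, for constant $L$ this exponent is correct only when $m=1$. The decay is in $1/t$ for every $m$.

\bigskip

\noindent{\bf Conclusion.} When division stops at zero content, exponential growth of the population is equivalent to the existence of eigenelements for (\ref{eq:evol}). It is also equivalent to a spectral gap, provided that the repartition has a density or that (\ref{as:M}) holds. For general division rates, the gap is characterised by $\lb_0>\lb_*$.

Three questions are not settled here. The rate $\omega$ is not explicit. In the borderline case $\lb_0=\lb_*>0$, we know that (\ref{eq:gap}) fails, but we do not decide whether an eigenvector exists. Finally, Lemma \ref{lem:rank} uses the order of the real line, so singular repartitions of several molecules would need another argument.

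\end{document}
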